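# An elementary proof that equal characteristic imsets imply covariance equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnson and Semnani proved that two directed graphs, possibly cyclic, with the same characteristic imset are covariance equivalent. Their proof uses primary decomposition and elimination for binomial ideals. We give a self-contained proof of about one page. It uses a decomposition of a digraph into cycles and one step of the QR algorithm. A short additional argument shows that the two sets of covariance matrices are exactly equal, and not only equal up to closure.

## 1. Statement and earlier work

Let $G$ be a loopless directed graph on $[n]=\{1,\dots,n\}$. Directed cycles, including 2-cycles, are allowed. Write $\mathrm{pa}_G(i)$ for the set of parents of $i$, and $\mathrm{fa}_G(i)=\mathrm{pa}_G(i)\cup\{i\}$ for its family. The *characteristic imset* of $G$ is
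$$
c_G(A)=\#\{i\in A: A\setminus\{i\}\subseteq \mathrm{pa}_G(i)\},\qquad A\subseteq[n].
$$
We include the coordinate $c_G(\emptyset)=0$ for convenience.

A linear structural equation model on $G$ has the form $X=\Lambda X+\varepsilon$. Here $\Lambda_{ij}=0$ unless $j\in\mathrm{pa}_G(i)$, the matrix $I-\Lambda$ is invertible, and the $\varepsilon_i$ are independent. The precision (inverse covariance) matrix of $X$ exists when the variances $\omega_i$ of the $\varepsilon_i$ are finite and positive. It equals
$$
(I-\Lambda)^\top\Omega^{-1}(I-\Lambda),\qquad \Omega=\operatorname{diag}(\omega_1,\dots,\omega_n).
$$
Let $\Theta(G)$ be the set of all these matrices. As in [5, Definition 2.3], two graphs $G$ and $H$ on $[n]$ are *covariance equivalent* if $\Theta(G)$ and $\Theta(H)$ have the same Euclidean closure.

**Theorem 1** (Johnson and Semnani [5, Theorem 4.1]). *If $c_G=c_H$, then $G$ and $H$ are covariance equivalent.*

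**Earlier work.** For acyclic graphs, the theorem and its converse are due to Studený, Hemmecke and Lindner [7]. For cyclic graphs, Ghassami, Yang, Kiyavash and Zhang [3] studied equivalence by writing precision matrices as $QQ^\top$ and applying Givens rotations to $Q$. Améndola, Dettling, Drton, Onori and Wu [1] proved that simple mixed graphs with the same skeleton and collider triples have the same model up to closure.

The only earlier proof of Theorem 1 that I know is the one in [5]. It expresses a toric ideal, the Chickering ideal, as a saturation. It then doubles the variables, finds a primary decomposition of the resulting binomial ideal, and proves an elimination theorem by analysing torus orbits. Finally it translates binomials into the rotations of [3].

**What is new.** The main contribution is the proof of Theorem 1 in Section 2. It replaces all of this commutative algebra by one observation: when $c_G=c_H$, the parent sets and families of the two graphs link up into cycles in the Boolean lattice. One walk around each cycle converts a factorization for $G$ into one for $H$. No result of [3] or [5] is assumed.

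The same cycles give a stronger statement. It is proved in Section 3 and is not needed for Theorem 1.

**Theorem 2.** *If $c_G=c_H$, then $\Theta(G)=\Theta(H)$.*

**Borrowed ideas.** The use of $QQ^\top$ and orthogonal changes of $Q$ comes from [3]. The identity in Step 2 below is the relation between characteristic imsets and Studený's standard imsets [6, 7], which is also used in [5]. The lemma below is the basic step of Householder triangularization [4]. Alternately appending vectors and eliminating coordinates is familiar from square-root information filtering [2].

## 2. Proof of Theorem 1

For $S\subseteq[n]$, let $\mathbb R^S$ be the space of vectors in $\mathbb R^n$ that vanish outside $S$.

**Lemma.** *Let $i\in S$, $r\ge1$ and $v_1,\dots,v_r\in\mathbb R^S$. There are $w_1,\dots,w_{r-1}\in\mathbb R^{S\setminus\{i\}}$ and $p\in\mathbb R^S$ such that*
$$
\sum_{k=1}^{r}v_kv_k^\top=\sum_{k=1}^{r-1}w_kw_k^\top+pp^\top .
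$$

*Proof.* Let $B$ be the matrix with columns $v_1,\dots,v_r$. Choose an orthogonal $r\times r$ matrix $U$ whose first $r-1$ columns are perpendicular to row $i$ of $B$. Let $w_1,\dots,w_{r-1},p$ be the columns of $BU$. They have the required supports, and $(BU)(BU)^\top=BB^\top$. ∎

### Step 1. Sums of rank-one matrices

Let $L_G$ be the linear space of $n\times n$ matrices $Q$ whose $i$th column $q_i$ lies in $\mathbb R^{\mathrm{fa}_G(i)}$ for every $i$. The matrices $(I-\Lambda)^\top\Omega^{-1/2}$ are exactly the invertible members of $L_G$ with positive diagonal. Changing the sign of a column does not change $QQ^\top$, so
$$
\Theta(G)=\{QQ^\top: Q\in L_G,\ \ Q_{11}\cdots Q_{nn}\det Q\neq0\}. \tag{1}
$$
The polynomial $Q_{11}\cdots Q_{nn}\det Q$ is nonzero at $I\in L_G$, and therefore on a dense subset of $L_G$. Hence $\Theta(G)$ is a dense subset of
$$
D(G)=\{QQ^\top:Q\in L_G\}=\Big\{\sum_{i=1}^n q_iq_i^\top: q_i\in\mathbb R^{\mathrm{fa}_G(i)}\Big\}.
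$$
By symmetry, it suffices to prove $D(G)\subseteq D(H)$.

### Step 2. Cycles of sets

Form a digraph $\Gamma$ whose vertices are the subsets of $[n]$. For each $i\in[n]$ it has two arcs:
$$
\text{the up arc } i:\ \ \mathrm{pa}_G(i)\to\mathrm{fa}_G(i),
\qquad
\text{the down arc } i:\ \ \mathrm{fa}_H(i)\to\mathrm{pa}_H(i).
$$
Let $d(S)$ be the in-degree of $S$ minus its out-degree. The number $c_G(A)$ counts those $i$ for which $\mathrm{fa}_G(i)$ contains $A$ but $\mathrm{pa}_G(i)$ does not, and likewise for $H$. Therefore
$$
\sum_{S\supseteq A}d(S)=c_G(A)-c_H(A)=0\qquad\text{for every }A\subseteq[n].
$$
An inclusion-maximal $A$ with $d(A)\ne0$ would violate this, so $d=0$.

It follows that the arcs of $\Gamma$ can be partitioned into directed cycles: follow arcs until a vertex repeats, delete the arcs of the cycle found (which preserves $d=0$), and continue.

### Step 3. One walk around each cycle

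Let vectors $q_i\in\mathbb R^{\mathrm{fa}_G(i)}$ be given, and let $C$ be a cycle of the partition. Walk once around $C$, **starting at a vertex $S_0$ of least cardinality**. Carry a list of vectors, initially empty, and maintain this invariant:

> At the vertex $S$, the list consists of exactly $|S|-|S_0|$ vectors, all in $\mathbb R^S$.

Zero vectors and repetitions are allowed. The two rules are:

* **On the up arc $i$,** append $q_i$ to the list.
* **On the down arc $i$,** which goes from $S=\mathrm{fa}_H(i)$ to $S\setminus\{i\}$, the list is nonempty because $|S|-1\ge|S_0|$. Apply the lemma to it. Keep the vectors $w_k$ as the new list, and output $p_i:=p\in\mathbb R^{\mathrm{fa}_H(i)}$.

Both rules preserve the invariant, so the list is empty again when we return to $S_0$. The sum of $vv^\top$ over the list gains $q_iq_i^\top$ on the up arc $i$ and loses $p_ip_i^\top$ on the down arc $i$. It starts and ends at zero. Hence
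$$
\sum_{\text{up arcs } i\text{ of }C}q_iq_i^\top=\sum_{\text{down arcs } i\text{ of }C}p_ip_i^\top. \tag{2}
$$
Every arc lies in exactly one cycle of the partition. Summing (2) over these cycles gives
$$
\sum_{i=1}^n q_iq_i^\top=\sum_{i=1}^n p_ip_i^\top\in D(H).
$$
This proves Theorem 1. ∎

**Example.** In [5, Figure 3], the vertices $1,2,3,4$ have parent sets $4,\,1,\,12,\,23$ in $G$ and $23,\,34,\,4,\,1$ in $H$. (We write $12$ for $\{1,2\}$, and so on.) The arcs of $\Gamma$ form the single cycle
$$
1\nearrow12\nearrow123\searrow23\nearrow234\searrow34\searrow4\nearrow14\searrow1 .
$$
The walk picks up $q_2$ and $q_3$, rotates them, and outputs $p_1$. It picks up $q_4$, rotates again, and outputs $p_2$ and then $p_3$. Finally it picks up $q_1$ and outputs it as $p_4$.

## 3. Removing the closure

*Proof of Theorem 2.* Let $K\in\Theta(G)$, and write $K=\sum_i q_iq_i^\top$ as in (1), so that $(q_i)_i\ne0$ for all $i$. We show that on each cycle, (2) can be achieved with all $(p_i)_i\neq0$. The matrix $P\in L_H$ with columns $p_i$ then has nonzero diagonal entries, and it is invertible because $PP^\top=K$. So $K\in\Theta(H)$ by (1), and the theorem follows by symmetry.

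Fix a cycle $C$ of the partition. A *solution* on $C$ consists of

* a positive semidefinite matrix $M_S$ with range in $\mathbb R^S$, for each vertex $S$ of $C$, and
* a vector $p_i\in\mathbb R^{\mathrm{fa}_H(i)}$, for each down arc $i$ of $C$,

such that every arc $S\to T$ of $C$ satisfies
$$
M_T-M_S=\begin{cases}\ \ \,q_iq_i^\top&\text{if it is the up arc } i,\\ -p_ip_i^\top&\text{if it is the down arc } i.\end{cases} \tag{3}
$$
Every solution satisfies (2), by summing (3) around $C$. Step 3 provides a solution: take $M_S$ to be the sum of $vv^\top$ over the list at $S$. **Choose a solution that maximizes $\sum_S\operatorname{rank}M_S$.**

The range of a sum of positive semidefinite matrices is the sum of their ranges. Since $q_i\notin\mathbb R^{\mathrm{pa}_G(i)}$, the rank rises by exactly one along each up arc. It falls by at most one along each down arc. The cycle has equally many arcs of the two kinds, so the rank falls by exactly one along each down arc.

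Suppose that $(p_j)_j=0$ for some down arc $j$ of $C$, going from $F=\mathrm{fa}_H(j)$ to $A=\mathrm{pa}_H(j)$. Put $w_A=p_j\in\mathbb R^A$. Follow $C$ from $A$ to $F$, defining a vector $w_S\in\mathbb R^S$ at each vertex as follows. On an up arc $S\to T$, put $w_T=w_S$. On a down arc $i$ from $S$ to $T$, the lemma with $r=2$ gives $w_T\in\mathbb R^T$ and $p_i'\in\mathbb R^S$ such that
$$
w_Sw_S^\top+p_ip_i^\top=w_Tw_T^\top+p_i'p_i'^{\top}. \tag{4}
$$
Finally put $p_j'=w_F$. Since $w_A=p_j$, equation (4) also holds on the remaining arc $F\to A$.

By (3) and (4), the matrices $M_S'=M_S+w_Sw_S^\top$ and the vectors $p_i'$ form another solution. No rank has decreased, and
$$
M_A'=M_A+p_jp_j^\top=M_F
$$
has rank $\operatorname{rank}M_A+1$. This contradicts maximality. Hence $(p_j)_j\ne0$ for every down arc $j$ of $C$. ∎

**Exact equality is strictly stronger than covariance equivalence.** Let $G$ have edges $1\to2$, $2\to1$, $3\to1$, and let $H$ have edges $1\to2$, $2\to1$, $3\to2$. Both graphs have the families $123$, $12$, $3$. So $D(G)=D(H)$, and the graphs are covariance equivalent.

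The columns $q_1=e_1+e_3$, $q_2=e_2$, $q_3=e_3$ give a matrix $K\in\Theta(G)$ with $K_{13}=1$ and $K_{23}=0$. If $K=PP^\top$ with $P\in L_H$, then $P_{12}P_{32}=1$ and $P_{22}P_{32}=0$, which forces $P_{22}=0$. Thus $K\notin\Theta(H)$.

In particular, the column swaps of [3] preserve the model only up to closure in general. The identification of covariance equivalence with Gaussian model equivalence in [5, Remark 2.4] must likewise be read up to closure. Section 5.1 of [5] relies on that identification to conclude that graphs with equal imsets have the same Gaussian model. Theorem 2 shows that this conclusion holds exactly.
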